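\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Signature formulas of gap-independent size for\\ Chern numbers and the Kane-Mele invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Wind}{{\rm Wind}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\maketitle

\begin{abstract}
Topological invariants of periodic insulators are usually read off from a mesh or a finite volume which has to grow as the gap closes. We prove that the Chern number in dimension two and the winding number in dimension three are half the signature of an explicit matrix with entries polynomial in the hopping amplitudes. Its size is polynomial in the number of orbitals and the hopping range, and does not depend on the gap. The Kane-Mele invariant is one eighth of such a signature modulo $2$. Unlike the parity of a Chern number, it is not the sign of any polynomial. \hfill MSC2020: 14P25, 55M25, 81V70
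\end{abstract}

\section{Statement of the result}
\label{sec-result}

The winding number of a trigonometric polynomial in one variable is determined by the signature of a matrix built from its coefficients. This goes back to Hermite, Schur and Cohn, see \cite{KN}. The size of the matrix depends only on the degree, however close the polynomial comes to vanishing. The standard methods for band invariants in higher dimension lack this property. Those of \cite{FHS,SV} need a mesh in the Brillouin zone which resolves the gap. The spectral localizer \cite{LS1,LS2} does produce a signature, and also covers disordered systems, but it uses a volume growing like a power of the inverse gap. If the Hamiltonian is only accessible through an oracle, such a power cannot be avoided \cite{IAS}.

\vspace{.1cm}

For two bands the Chern number is a mapping degree, so that the signature theorem of Eisenbud, Levine and Khimshiashvili \cite{EL,Khi} applies. That theorem has an analogue for polynomial maps into real Stiefel manifolds, under finiteness and non-degeneracy hypotheses \cite{KS}. This note answers the general question: there is a formula of Hermite type, of polynomial size, for any number of bands and for every gapped model. We know of no earlier result of this kind, nor of any algebraic formula for the general Kane-Mele invariant.

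\vspace{.1cm}

A model with $N\geq 2$ orbitals and range $R\geq 1$ is a function
$$
H(k)\;=\;\sum_{m\in\ZM^d,\;|m|_1\leq R}H_m\,e^{i m\cdot k}\;,
\qquad
H_m\in\CM^{N\times N}\;,
$$
on $\TM^d=(\RM/2\pi\ZM)^d$. The real and imaginary parts of the entries of the $H_m$ are its hopping amplitudes. The model is gapped if every $H(k)$ is invertible. Three cases are considered.
\begin{itemize}
\item[(A)] $d=2$ and $H(k)$ is selfadjoint. The invariant $\Ch(H)$ is the first Chern number of the range of the Fermi projection $p=\chi(H<0)$.
\item[(AIII)] $d=3$ and $H(k)$ is arbitrary, being the off-diagonal block of a chiral Hamiltonian. The invariant $\Wind(H)$ is obtained by pulling back the generator of $H^3({\rm GL}(N,\CM),\ZM)$. It is normalized to be the degree of the first column for maps into ${\rm SU}(2)$.
\item[(AII)] $d=2$, $N$ is even and $H(k)$ is selfadjoint with $\Theta H(k)\Theta^{-1}=H(-k)$. Here $\Theta$ is antilinear with $\Theta e_{2l-1}=e_{2l}$ and $\Theta e_{2l}=-e_{2l-1}$. The invariant is the Kane-Mele index $\nu(H)\in\ZM/2$, see the Appendix.
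\end{itemize}
The signature $\Sig$ of a possibly singular symmetric matrix is the number of its positive eigenvalues minus the number of its negative ones.

\vspace{.2cm}

\noindent {\bf Theorem}
{\sl In each of the three cases and for all $N$ and $R$, there is a real symmetric matrix $L(H)$ whose entries are polynomials with rational coefficients in the hopping amplitudes, such that for every gapped $H$ one has, respectively,
\begin{equation}
\label{eq-main}
\Ch(H)\,=\,\tfrac{1}{2}\,\Sig(L(H))\;,
\quad
\Wind(H)\,=\,\tfrac{1}{2}\,\Sig(L(H))\;,
\quad
\nu(H)\,\equiv\,\tfrac{1}{8}\,\Sig(L(H))\;{\rm mod}\;2\;.
\end{equation}
The size of $L(H)$ and the degrees of its entries are at most $(NR)^C$ for an absolute constant $C$. For rational hopping amplitudes, $L(H)$ and its signature can be computed deterministically in time polynomial in $N$, $R$ and the bit length of the amplitudes.
}

\vspace{.3cm}

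No lower bound on the gap and no genericity is assumed. The strong $\ZM/2$-invariant in $d=3$ is covered as well, since it is the sum of the Kane-Mele indices of the planes $k_3=0$ and $k_3=\pi$ \cite{FKM}. Dimensions $d\geq 4$ are not treated. The exponent $C$ given by the proof is large, so the Theorem is not meant to compete numerically with the methods above when the gap is of moderate size.

\vspace{.2cm}

The first identity in \eqref{eq-main} determines which phase diagrams Chern insulators can have. It also shows that $(-1)^{\Ch}$ is the sign of a single polynomial, as is the Majorana number of a wire \cite{Kit} and the Kane-Mele index in the presence of inversion symmetry \cite{FK2}. Without inversion symmetry no such formula exists.

\vspace{.2cm}

\noindent {\bf Complement}
{\sl {\rm (i)} Let the amplitudes of a model $H_t$ of type {\rm (A)} be polynomials in $t\in\RM^r$. Then there are non-zero real polynomials $g_1,\ldots,g_{2l}$ such that
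\begin{equation}
\label{eq-signs}
\Ch(H_t)\;=\;\tfrac{1}{2}\,\sum_{i=1}^{2l}\sgn(g_i(t))
\end{equation}
whenever $H_t$ is gapped and no $g_i(t)$ vanishes. Conversely, any $g_1,\ldots,g_{2l}$ arise from a polynomial family which is gapped exactly where no $g_i$ vanishes.

\noindent {\rm (ii)} Let $N\geq 4$ and $R\geq 3$. There is no non-zero real polynomial $g$ on the space of models of type {\rm (AII)} such that $(-1)^{\nu(H)}=\sgn(g(H))$ for all gapped $H$ with $g(H)\neq 0$.
}

\vspace{.3cm}

Sums of signs as in \eqref{eq-signs} are the algebraically constructible functions, whose relation to mapping degrees and signatures was established in \cite{PS}. Item (ii) implies that $\frac{1}{8}$ in \eqref{eq-main} cannot be replaced by $\frac{1}{2}$. We do not know whether $\frac{1}{4}$ is possible.

\vspace{.2cm}

The main step of the proof reduces $N$ bands to two without any diagonalization. For an $N\times N$ matrix, let $\Delta_j$ be the leading principal minor of order $j$, with $\Delta_0=1$. For $1\leq j\leq N-1$, let $M_j$ be the minor with rows $1,\ldots,j-1,j+1$ and columns $1,\ldots,j$, and let $M'_j$ be the same minor of the transpose. Call the matrix {\it admissible} if none of the pairs $(\Delta_j,M_j)$ and $(\Delta_j,M'_j)$ is $(0,0)$. For a nowhere vanishing map $F:\TM^d\to\RM^{d+1}$, let $\deg(F)$ be the degree of $F/|F|$. If $H$ is gapped and everywhere admissible, then in cases (A) and (AIII), respectively,
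\begin{align}
\Ch(H)
&\;=\;
\sum_{j=1}^{N-1}\deg\big(\Delta_{j-1}\,\re M_j\,,\,\im M_j\,,\,\Delta_j\big)
\;,
\label{eq-ChMinor}
\\
\Wind(H)
&\;=\;
\deg(\Delta_{N-1},M_{N-1})-\deg(\Delta_{N-2},M'_{N-2})+\deg(\Delta_{N-3},M_{N-3})-\ldots
\;,
\label{eq-WindMinor}
\end{align}
where the last sum ends at $j=1$. Equation \eqref{eq-ChMinor} is a two-dimensional version of Jacobi's rule $\Sig=\sum_j\sgn(\Delta_{j-1}\Delta_j)$. Its counterpart for $\nu$ is \eqref{eq-nuMinor} below.

\vspace{.3cm}

\noindent {\bf Example:} For three bands, \eqref{eq-ChMinor} reads
$$
\Ch(H)\;=\;\deg(\re H_{21},\im H_{21},H_{11})\,+\,\deg\big(H_{11}\,\re M_2,\im M_2,H_{11}H_{22}-|H_{21}|^2\big)
\;,
$$
with $M_2=H_{11}H_{32}-H_{12}H_{31}$. Take $H=F\cdot{\bf S}+\frac{1}{2}$, where ${\bf S}$ denotes the spin $1$ matrices and $F$ is a smooth unit vector field (finite range plays no role in \eqref{eq-ChMinor}). Then $\Delta_1=F_3+\frac{1}{2}$ and $2\Delta_2=F_3^2+F_3-\frac{1}{2}$, while $M_1=(F_1+iF_2)/\sqrt{2}$ and $M_2=\Delta_1M_1$. Each $\Delta_j$ vanishes on one circle of latitude, and each summand equals $\deg(F)$. This gives the familiar value $2\deg(F)$ for the lowest band.
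\hfill $\diamond$

\section{The proof of the minor formulas for integer invariants}
\label{sec-minor}

Suppose that $0$ is a regular value of $(F_2,\ldots,F_{d+1})$, and let $\iota(z)$ be the sign of the Jacobian of this map at a zero $z$. Counting the preimages of $\pm e_1$ gives
\begin{equation}
\label{eq-deg}
\deg(F)\;=\;\sum_{z:\;F_1(z)>0}\iota(z)\;=\;\tfrac{1}{2}\,\sum_z\iota(z)\,\sgn(F_1(z))
\;.
\end{equation}
Chern numbers will be calculated from the zeros of a section, as in \cite{Koh}. The point is to find a section whose zeros are described by minors. We construct it in a form which can be reused in Section~\ref{sec-KM}.

\vspace{.1cm}

Let $G$ be a smooth function on a compact surface, possibly with boundary, whose values are invertible, selfadjoint, admissible matrices with $n$ negative eigenvalues. Let $p$ be a continuous field of orthogonal projections of rank $n$ such that $G$ is positive definite on $\Ker(p)$. Then $p$ is injective on each subspace on which the form $\langle\,\cdot\,,G\,\cdot\,\rangle$ is non-positive. Scalar products are antilinear in the first argument. Since $M'_j=\overline{M_j}$, Sylvester's determinant identity shows that
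\begin{equation}
\label{eq-Sylv}
\Delta_j\,=\,0
\qquad\Longrightarrow\qquad
\Delta_{j-1}\Delta_{j+1}\,=\,-|M_j|^2\,<\,0
\;.
\end{equation}
In particular, the maps in \eqref{eq-ChMinor} do not vanish.

\vspace{.1cm}

Let $V_j$ be the span of $e_1,\ldots,e_j$. Wherever $\Delta_{j-1}\neq 0$, there are unique vectors $x_j\in e_j+V_{j-1}$ and $x'_j\in e_{j+1}+V_{j-1}$ which are $G$-orthogonal to $V_{j-1}$. By Schur's determinant formula,
$$
a_j\;:=\;\langle x_j,Gx_j\rangle\;=\;\frac{\Delta_j}{\Delta_{j-1}}\;,
\qquad
\mu_j\;:=\;\langle x'_j,Gx_j\rangle\;=\;\frac{M_j}{\Delta_{j-1}}
\;.
$$
If also $\Delta_j\neq 0$, then $x_{j+1}=x'_j-(\overline{\mu_j}/a_j)\,x_j$.

\vspace{.1cm}

Fix a point $z$ and set $J_z=\{j:\Delta_j(z)=0\}$. By \eqref{eq-Sylv}, this set contains no two consecutive indices. Near $z$, the space $\CM^N$ is the $G$-orthogonal sum of the indefinite planes spanned by $x_j,x'_j$ for $j\in J_z$, and of the lines $\CM x_l$ for $l\notin J_z\cup(J_z+1)$. On these lines $a_l\neq 0$. For $j\in J_z$, define a continuous vector field near $z$ by
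$$
y_j\;=\;x_j\quad\mbox{ if }a_j\leq 0\;,
\qquad\qquad
y_j\;=\;x_j-\frac{a_j}{\overline{\mu_j}}\,x'_j\quad\mbox{ if }a_j\geq 0
\;.
$$
Where $a_j>0$, one has $a_{j+1}<0$ and
\begin{equation}
\label{eq-jump}
x_{j+1}\;=\;\frac{|\mu_j|}{a_j}\,u_j\,y_j\;,
\qquad
u_j\;=\;-\frac{\overline{\mu_j}}{|\mu_j|}
\;.
\end{equation}
Hence $\langle y_j,Gy_j\rangle\leq 0$ throughout. The $y_j$ together with those of the above $x_l$ for which $a_l<0$ are thus $n$ independent vectors spanning a non-positive subspace. Apply $p$ to them, take the exterior product in the order of increasing index, and normalize. The result is a continuous unit section $\psi_z$ of $\Lambda^n\Ran(p)$ near $z$.

\vspace{.1cm}

To glue these sections, choose $\delta>0$ such that $\Delta_{j-1}M_j\neq 0$ on $\{|\Delta_j|\leq\delta\}$ for all $j$. On that set put
$$
\lambda_j\;=\;\tfrac{1}{2}\big(1+\sgn(\Delta_{j-1})\,\Delta_j/\delta\big)\;,
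\qquad
c_j\;=\;1-\lambda_j+\lambda_j\,u_j
\;.
$$
On $\{0<|\Delta_j|\leq\delta\}$ let $\gamma_j=c_j$ if $a_j<0$, and $\gamma_j=c_j/u_j$ if $a_j>0$. Then $\gamma_j=1$ where $|\Delta_j|=\delta$. Extending it by $1$ gives a continuous function without zeros on $\{\Delta_j\neq 0\}$. Near $z$, set
$$
\psi\;=\;\psi_z\,\prod_{j\in J_z}c_j\,\prod_{j\notin J_z}\gamma_j
\;.
$$
For $z'$ close to $z$ one has $J_{z'}\subset J_z$. By \eqref{eq-jump}, $\psi_{z'}$ is $\psi_z$ times the product of the $u_j$ with $j\in J_z\setminus J_{z'}$ and $a_j>0$. Therefore the local expressions agree and define a continuous global section $\psi$.

\vspace{.1cm}

The factor $c_j$ vanishes exactly if $\lambda_j=\frac{1}{2}$ and $u_j=-1$, namely on
$$
Z_j\;=\;\{\Delta_j=0\,,\;\im M_j=0\,,\;\Delta_{j-1}\,\re M_j>0\}
\;.
$$
At a point of $Z_j$,
$$
dc_j\;=\;\sgn(\Delta_{j-1})\Big(-\frac{d\Delta_j}{\delta}\,+\,i\,\frac{d\,\im M_j}{2|M_j|}\Big)
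\;.
$$
Call $G$ {\it regular} if $0$ is a regular value of every $(\im M_j,\Delta_j)$. For regular $G$, each point of each $Z_j$ thus contributes the sign of the Jacobian of $(\im M_j,\Delta_j)$ to the index of $\psi$ at that point.

\vspace{.1cm}

Regularity can always be arranged. Indeed, $\partial\Delta_j/\partial G_{jj}$ and $\partial M_j/\partial G_{j+1,j}$ both equal $\Delta_{j-1}$, and $\Delta_j$ does not involve $G_{j+1,j}$. So $(\im M_j,\Delta_j)$ is a submersion at each admissible selfadjoint matrix with $\Delta_j=0$. By Sard's theorem, adding a generic small constant selfadjoint matrix makes $G$ regular. For $G=H$ this changes neither side of \eqref{eq-ChMinor}. Now $\Ch(H)$ is the sum of the indices of $\psi$, and \eqref{eq-ChMinor} follows from the first equality in \eqref{eq-deg}.

\vspace{.2cm}

The proof of \eqref{eq-WindMinor} uses Gaeta's linkage of determinantal varieties, see \cite{PeS}. For $1\leq j\leq N-1$, let $D_j\subset\CM^{N\times N}$ be the set of matrices whose upper left $(j+1)\times j$ block has rank less than $j$. It is an irreducible variety of complex codimension $2$. Let $D'_j$ be its transpose, and $D_0=D'_0=\emptyset$. Then
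\begin{equation}
\label{eq-link}
\{\Delta_j=M_j=0\}\;=\;D_j\cup D'_{j-1}\;,
\qquad
\{\Delta_j=M'_j=0\}\;=\;D'_j\cup D_{j-1}
\;.
\end{equation}
Indeed, the first $j-1$ rows of the block are dependent exactly on $D'_{j-1}$. If they are independent, $\Delta_j=M_j=0$ says that the last two rows lie in their span.

\vspace{.1cm}

Both components have multiplicity one, because each contains a matrix $X$ at which $(\Delta_j,M_j)$ is a submersion. For $D_j$, take $X=\one_{j-1}\oplus 0$, where the two differentials are $dX_{jj}$ and $dX_{j+1,j}$. For $D'_{j-1}$, take $\one_{j-2}\oplus 0$ with the additional entries $X_{j,j-1}=X_{j+1,j}=1$, where they are $-dX_{j-1,j}$ and $dX_{j-1,j-1}$.

\vspace{.1cm}

Extend the admissible map $H$ to a generic smooth map from the product of $\TM^2$ with a disc into $\CM^{N\times N}$. Write $\lk(D)$ for its intersection number with one of these varieties $D$. This is the linking number of $H$ with $D$, and does not depend on the extension. Counting the zeros of the extended minors gives
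$$
\deg(\Delta_j,M_j)\;=\;\lk(D_j)+\lk(D'_{j-1})\;,
\qquad
\deg(\Delta_j,M'_j)\;=\;\lk(D'_j)+\lk(D_{j-1})
\;.
$$
Hence the sum in \eqref{eq-WindMinor} telescopes to $\lk(D_{N-1})$. As $D_{N-1}$ contains no invertible matrix, linking with it defines a class in $H^3({\rm GL}(N,\CM),\ZM)\cong\ZM$. On $\one_{N-2}\oplus{\rm SU}(2)$ this class gives the degree of the first column of the ${\rm SU}(2)$ block. It is therefore the chosen generator, and \eqref{eq-WindMinor} is proved.

\section{The proof of a minor formula for the Kane-Mele index}
\label{sec-KM}

The flag $(V_j)$ is not invariant under $\Theta$. This is remedied by letting it rotate with the momentum. Let $U(\alpha)$ be the real rotation by the angle $\alpha/2$ in each of the planes spanned by $e_{2l-1},e_{2l}$. Then $\Theta v=U(\pi)\overline{v}$, and $U(\alpha)$ commutes with $\Theta$. On $\TM^3$ set
$$
\widetilde{H}(k,\alpha)\;=\;U(\alpha)^*H(k)\,U(\alpha)\;,
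\qquad
\tau(k,\alpha)\;=\;(-k,\alpha+\pi)
\;.
$$
The function $\widetilde{H}$ is a trigonometric polynomial, and $\widetilde{H}\circ\tau$ is its complex conjugate. The two functions
$$
h\;=\;\sin k_1\sin\alpha-\sin k_2\cos\alpha\;,
\qquad
\rho\;=\;\sin k_1\cos\alpha+\sin k_2\sin\alpha
$$
are $\tau$-invariant. On $S=\{h=0\}$ one has $(\sin k_1,\sin k_2)=\rho\,(\cos\alpha,\sin\alpha)$ and $dh\neq 0$. So $S$ is a smooth surface, and $S_+=S\cap\{\rho\geq 0\}$ is the torus $\TM^2$ with each of the four points $\Gamma\in\{0,\pi\}^2$ replaced by a boundary circle.

\vspace{.1cm}

Suppose that the leading minors of even order of the four matrices $H(\Gamma)$ are non-zero. We will show that there is $\delta_0>0$, depending on $H$, with the following property. Let $G$ be a smooth selfadjoint function on $\TM^3$ such that
\begin{itemize}
\item[(a)] $G\circ\tau=\overline{G}$ and $\|G-\widetilde{H}\|<\delta_0$;
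\item[(b)] $G$ is admissible on $S$;
\item[(c)] $\cos\alpha\neq 0$ on the sets $X_j=S\cap\{\im M_j=\Delta_j=0\}$.
\end{itemize}
Then, with all minors taken of $G$,
\begin{equation}
\label{eq-nuMinor}
\nu(H)\;\equiv\;\frac{1}{4}\,\sum_{j=1}^{N-1}\;\sum_{a,b\in\{0,1\}}
\deg\big(\rho^a\,(\Delta_{j-1}\re M_j)^b\cos\alpha\,,\,\im M_j\,,\,\Delta_j\,,\,h\big)
\quad{\rm mod}\;2
\;.
\end{equation}

First consider $\widetilde{H}$ on the circle over $\Gamma$. There it commutes with $\Theta$, and its even leading minors are those of $H(\Gamma)$. As $V_{2l-2}$ is $\Theta$-invariant, $x'_{2l-1}=\Theta x_{2l-1}$. Kramers' relation $\langle\Theta x,\widetilde{H}x\rangle=0$ gives $\mu_{2l-1}=0$, and consequently $\Delta_{2l}=a_{2l-1}^2\Delta_{2l-2}$. Thus no $\Delta_j$ vanishes on the circle, and
\begin{equation}
\label{eq-Kramers}
x_{2l}\;=\;\Theta\,x_{2l-1}\;,
\qquad
a_{2l}\;=\;a_{2l-1}
\;.
\end{equation}
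Choose $\rho_0>0$ and $\delta_0<\min_k\|H(k)^{-1}\|^{-1}$ so small that, on $S\cap\{|\rho|\leq\rho_0\}$, every matrix within $\delta_0$ of $\widetilde{H}$ has non-zero leading minors. Then $\rho\neq 0$ on $X_j$. Together with (b), (c) and \eqref{eq-Sylv}, this shows that the degrees in \eqref{eq-nuMinor} are defined.

\vspace{.1cm}

Two modifications of $G$ preserve (a), (b), (c) and these degrees. The first is to add a small term $B_0+iB_1\cos\alpha+iB_2\sin\alpha$, with $B_0$ real symmetric and $B_1,B_2$ real antisymmetric. At each point such terms span all selfadjoint matrices, so that $G$ can be made regular on $S$ by Sard's theorem. The second is to multiply $G-\widetilde{H}$ by a smooth cutoff in $\rho$ which vanishes near $0$ and equals $1$ for $|\rho|\geq\rho_0$. We may therefore assume that $G$ is regular and equal to $\widetilde{H}$ near $\partial S_+$.

\vspace{.1cm}

Let $\psi$ be the section of Section~\ref{sec-minor} over $S_+$, constructed for $G$ and the projection $U^*pU$. The parameter $\delta$ is taken so small that all $\gamma_j$ equal $1$ on $\partial S_+$. Every step of the construction commutes with complex conjugation, so $\psi\circ\tau=\overline{\psi}$. The rank $n$ of $p$ is even. Hence $\Psi=(\Lambda^nU)\,\psi$ is $2\pi$-periodic in $\alpha$. It takes values in $\Lambda^n\Ran(p)$ and satisfies $\Theta\Psi=\Psi\circ\tau$. By \eqref{eq-Kramers}, on the circle over $\Gamma$ it is a unit vector of the form $v_1\wedge\Theta v_1\wedge v_2\wedge\Theta v_2\wedge\ldots$, and so it is the constant vector $\omega_\Gamma$ of the Appendix. Thus $\Psi$ descends to a continuous section over $\TM^2$, to which the counting rule of the Appendix applies. This yields
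\begin{equation}
\label{eq-count}
\nu(H)\;\equiv\;\sum_{j=1}^{N-1}\tfrac{1}{2}\,\#(Z_j\cap S_+)\quad{\rm mod}\;2
\;.
\end{equation}

It remains to express this count by degrees. Let $\iota(z)$ be the sign of the Jacobian of $(\im M_j,\Delta_j,h)$ at $z\in X_j$. By \eqref{eq-deg}, the sum over $a,b$ in \eqref{eq-nuMinor} equals
$$
\tfrac{1}{2}\sum_{z\in X_j}\iota\;\sgn(\cos\alpha)\,\big(1+\sgn(\rho)\big)\big(1+\sgn(\Delta_{j-1}\re M_j)\big)
\;=\;
2\sum_{z\in Z_j\cap S_+}\iota\;\sgn(\cos\alpha)
\;.
$$
The involution $\tau$ is free and preserves the orientation of $\TM^3$. It changes the sign of $\im M_j$, but not that of $\Delta_j$ or $h$. So it reverses both $\iota$ and $\cos\alpha$, and each $\tau$-orbit contributes $\pm 4$ to the last expression. Now \eqref{eq-nuMinor} follows from \eqref{eq-count}.

\section{The proof of the signature formulas}
\label{sec-sig}

There are three steps. Mapping degrees are written as signatures, an explicit perturbation makes the minor formulas applicable, and finally the perturbation parameters are removed.

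\vspace{.1cm}

Let $d\in\{2,3\}$ and let $F:\TM^d\to\RM^{d+1}$ be a trigonometric polynomial of range at most $R'\geq 1$. Introduce $x=(\zeta_1,\ldots,\zeta_d)\in\CM^d=\RM^{2d}$. In each term $e^{im\cdot k}$ of $F$, replace $e^{ik_j}$ by $\zeta_j\zeta_d$ and $e^{-ik_j}$ by its conjugate, and multiply by $|\zeta_d|^{2(R'-|m|_1)}$. Append the $d-1$ quadrics $|\zeta_j|^2-|\zeta_d|^2$. This gives a map $\Phi:\RM^{2d}\to\RM^{2d}$ whose components $\Phi_i$ are forms of even degrees $q_i$. Where the quadrics vanish, one can write $\zeta_j=re^{i\theta_j}$, and the remaining components are
$$
r^{2R'}\,F(\theta_1+\theta_d,\ldots,\theta_{d-1}+\theta_d,2\theta_d)
\;.
$$
For $r>0$ the quadrics have independent differentials there, and the argument of $F$ is a double covering of $\TM^d$. Suppose that $F$ has no zero. Then $\Phi$ vanishes only at the origin, and counting the preimages of a generic $(v,0)\in\RM^{d+1}\times\RM^{d-1}$ shows that its local degree is $\pm 2\deg(F)$. The sign depends only on $d$. We make it positive by changing the sign of one quadric if necessary.

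\vspace{.1cm}

Following \cite{Can}, put $\Phi^\epsilon_i=\Phi_i+\epsilon\,x_i^{q_i}$. The resultant of these forms is a non-zero polynomial in $\epsilon$. So for small $\epsilon>0$ their only common complex zero is the origin, and the local degree is unchanged. Let $2\kappa=\sum_i(q_i-1)$, and let $J$ be the Jacobian determinant of $\Phi^\epsilon$. Let $K$ be the matrix, in monomial bases, of the map $(f_i)\mapsto\sum_if_i\Phi_i^\epsilon$ into the forms of degree $2\kappa$. Treating the monomials as orthonormal, define
$$
\varphi(f)\;=\;\big\langle J,\,{\rm adj}(KK^T)\,f\big\rangle\;,
\qquad
Q(F,\epsilon)\;=\;\big(\varphi(x^{\beta+\beta'})\big)_{|\beta|=|\beta'|=\kappa}
\;,
$$
where adj is the adjugate. The entries of $Q(F,\epsilon)$ are polynomials in $\epsilon$ and the coefficients of $F$. Their degrees and the size of $Q$ are polynomial in $R'$. For small $\epsilon>0$, the range of $K$ is a hyperplane not containing $J$, see the Appendix. Then ${\rm adj}(KK^T)$ is a positive multiple of the projection onto the normal line. Hence $\varphi$ vanishes on $\Ran(K)$ and $\varphi(J)>0$. The Eisenbud-Levine-Khimshiashvili theorem now gives, for every $F$ without zeros,
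\begin{equation}
\label{eq-twoband}
2\,\deg(F)\;=\;\lim_{\epsilon\downarrow 0}\,\Sig(Q(F,\epsilon))
\;.
\end{equation}

For the second step, let $E$ be the shift matrix, $Ee_j=e_{j+1}$ and $Ee_N=0$. The following three facts hold for every matrix $X$, assumed to be selfadjoint in (1) and (2).
\begin{itemize}
\item[(1)] $X+s\one+bE+\overline{b}E^*$ is admissible for all but finitely many $(s,b)\in\RM\times\CM$.
\item[(2)] The set of $(s,b)\in\RM\times\CM$ where this matrix has $\im M_j=\Delta_j=0$ has dimension at most $1$.
\item[(3)] $X+s\one+b(E+E^*)$ is admissible for all but finitely many $(s,b)\in\CM^2$.
\end{itemize}
To see this, set $Y=s\one+bE+b'E^*$ with $s,b,b'\in\CM$, and consider its upper left $(j+1)\times j$ block. The last $j$ rows are triangular with diagonal $b$. If $b=0$, the first $j$ rows are triangular with diagonal $s$. So $Y\in D_j$ forces $s=b=0$, and likewise $Y\in D'_j$ forces $s=b'=0$. Since $D_j$ and $D_j'$ are closed cones, the complex algebraic sets
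$$
\{(s,b,b')\,:\,X+Y\in D_j\cap D'_j\}\;,
\qquad
\{(s,b,b)\,:\,X+Y\in D_j\cup D'_j\}
$$
are bounded, and therefore finite. A selfadjoint matrix lies in $D_j$ if and only if it lies in $D'_j$. Hence (1) and (3) follow from \eqref{eq-link}.

\vspace{.1cm}

For (2), regard $\Delta_j$ and $\im M_j$ as polynomials in $s,\re b,\im b$. Their top degree parts are $P_j$ and $(\im b)P_{j-1}$, where $P_0=1$, $P_1=s$ and $P_j=sP_{j-1}-|b|^2P_{j-2}$. As $P_j$ is monic in $s$, a common irreducible factor would involve $s$. It would then divide $P_{j-1}$ and, by the recursion, also $P_0$. Thus $\Delta_j$ and $\im M_j$ are coprime, which proves (2).

\vspace{.1cm}

For $s=(s_1,\ldots,s_4)\in\RM^4$, now define
\begin{align*}
\mbox{(A)}\qquad & G_s\;=\;H+s_1\one+bE+\overline{b}E^*\;, && b\;=\;s_2+is_3\;,
\\
\mbox{(AIII)}\qquad & G_s\;=\;H+(s_1+is_2)\one+b(E+E^*)\;, && b\;=\;s_3+is_4\;,
\\
\mbox{(AII)}\qquad & G_s\;=\;\widetilde{H}+s_1\one+bE+\overline{b}E^*\;, && b\;=\;s_2+i(s_3\cos\alpha+s_4\sin\alpha)\;.
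\end{align*}
In the last case $G_s\circ\tau=\overline{G_s}$. Fix a gapped $H$. The pairs $(z,s)$ for which $G_s(z)$ is not admissible form a semialgebraic set, where $z$ runs through $\TM^2$, $\TM^3$ and $S$, respectively. By (1) and (3), its fibers over $z$ have dimension at most $1$, $0$ and $1$. So the set has dimension at most $3$ in all cases. The same bound holds for the pairs violating (c), because by (2) they have fibers of dimension at most $2$ over the curve $S\cap\{\cos\alpha=0\}$. The exceptional $s$ therefore lie in the zero set of a non-zero polynomial on $\RM^4$, see \cite{BPR} for the dimension theory used here.

\vspace{.1cm}

This zero set is avoided if $s_1>0$ is small, then $s_2>0$ is small depending on $s_1$, and so on. For such $s$, the formulas \eqref{eq-ChMinor} and \eqref{eq-WindMinor} apply to $G_s$, which has the same invariant as $H$. In case (AII), the model $H+s_1\one$ has the same index as $H$, and its leading minors at the points $\Gamma$ are non-zero. So \eqref{eq-nuMinor} applies to it with $G=G_s$.

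\vspace{.1cm}

Let $B(H,s_1,\ldots,s_5)$ be the direct sum of the matrices $\pm Q(F,s_5)$, where $F$ runs through the maps in the relevant minor formula for $G_s$, with the signs occurring there. There are at most $4N$ such maps, and one can take $R'=2N(R+1)+3$ for all of them. By \eqref{eq-twoband}, the identities \eqref{eq-main} hold with $\Sig(L(H))$ replaced by
\begin{equation}
\label{eq-limits}
\lim_{s_1\downarrow 0}\,\cdots\,\lim_{s_5\downarrow 0}\;\Sig\big(B(H,s_1,\ldots,s_5)\big)
\;.
\end{equation}

In the third step the limits are evaluated exactly, by means of the partial signatures which govern spectral flow at a degenerate crossing \cite{FL}. Let $B(\epsilon)=\sum_{i=0}^{e}\epsilon^iB_i$ be any real symmetric matrix polynomial of size $\ell$, and set $B_i=0$ for all other $i$. Define the block Hankel matrices $B^{(m)}=(B_{m-a-b})_{0\leq a,b\leq m}$. We claim that
\begin{equation}
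\label{eq-Hankel}
\lim_{\epsilon\downarrow 0}\,\Sig(B(\epsilon))\;=\;\Sig\big(B^{(e\ell)}\oplus B^{(e\ell+1)}\big)
\;.
\end{equation}
The quadratic form of $B^{(m)}$ is the coefficient of $\epsilon^m$ in $v(\epsilon)^TB(\epsilon)v(\epsilon)$, where $v(\epsilon)$ runs through the vector-valued power series modulo $\epsilon^{m+1}$. Its signature is therefore unchanged when $B(\epsilon)$ is replaced by $W(\epsilon)^TB(\epsilon)W(\epsilon)$, with $W$ analytic and invertible near $0$. By Rellich's theorem on analytic diagonalization, such a $W$ makes $B(\epsilon)$ diagonal with entries $0$ or $\pm\epsilon^r$. Here $r$ is the order of vanishing of an eigenvalue. The product of the eigenvalues which do not vanish identically is, up to sign, a coefficient of the characteristic polynomial. It has degree at most $e\ell$, so $r\leq e\ell$.

\vspace{.1cm}

The entry $\pm\epsilon^r$ produces a matrix with $\pm 1$ on the antidiagonal $a+b=m-r$ and zeros elsewhere. Its signature is $\pm 1$ if $m-r$ is even, and $0$ otherwise. So this entry contributes its sign for exactly one of $m=e\ell$ and $m=e\ell+1$. This proves \eqref{eq-Hankel}.

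\vspace{.1cm}

The entries on the r.h.s.\ of \eqref{eq-Hankel} are entries of the $B_i$, and the size is $(2e\ell+3)\ell$. Apply \eqref{eq-Hankel} successively to $s_5,\ldots,s_1$ in \eqref{eq-limits}, with $e$ a bound on the total degree of $B$. The resulting matrix is $L(H)$. Its construction depends only on $N$, $R$ and the case considered, and it satisfies \eqref{eq-main} for all gapped $H$. Its size and degree are polynomial in $N$ and $R$.

\vspace{.1cm}

For rational amplitudes, all intermediate quantities are polynomials in a bounded number of variables. They arise from determinants of polynomial size, nested to a bounded depth, and can hence be computed in polynomial time \cite{BPR}. The signature is then read off from the characteristic polynomial by Descartes' rule, which is exact as all roots are real. This completes the proof of the Theorem.

\section{The proof of the statements on phase diagrams}
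\label{sec-phase}

Over the field $\RM(t)$, the matrix $L(H_t)$ is congruent to a diagonal matrix with polynomial entries. Let $g_i$ be the non-zero ones. Then \eqref{eq-signs} holds for gapped $H_t$ outside of a proper algebraic set. Both sides are locally constant where $H_t$ is gapped and no $g_i$ vanishes, so it holds on all of this set. If the set is not empty, integrality forces the number of $g_i$ to be even.

\vspace{.1cm}

For the converse, let $c=\frac{1}{4}(1+\cos k_1)(1+\cos k_2)$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The model
$$
\sin k_1\,\sigma_1\,+\,\sin k_2\,\sigma_2\,+\,(g\,c+c-1)\,\sigma_3
$$
is gapped exactly for $g\neq 0$. By \eqref{eq-ChMinor} its Chern number is $\frac{1}{2}(1+\sgn(g))$. Take the direct sum of these models for $g=g_1,\ldots,g_{2l}$, and add $l$ copies of a fixed model with Chern number $-1$. This proves (i).

\vspace{.2cm}

Item (ii) rests on an elementary fact: a non-zero polynomial in $(t_1,t_2)$ cannot be non-positive on one open quadrant and non-negative on the other three. Indeed, for large $m$ and small $\epsilon$, a single monomial dominates at the four points $(\pm\epsilon,\pm\epsilon^m)$, so that the product of the four values is positive. We now exhibit a family which is gapped off the axes and has $\nu=1$ on exactly one quadrant.

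\vspace{.1cm}

After exchanging $e_2$ and $e_3$, the symmetry on $\CM^4=\CM^2\oplus\CM^2$ is $\Theta(\xi,\eta)=(-\overline{\eta},\overline{\xi})$. With $x=\cos k_1$ and $q(x)=t_1(1+t_1)^2(1+t_2)+i\big((1+t_1)x+t_1-1\big)$, set
$$
A\;=\;\begin{pmatrix} i\sin k_1 & 2t_1\\ -2t_1 & i\,q(x)\sin k_1\end{pmatrix},
\qquad
T\;=\;(1+\cos k_2)\,A+(1-\cos k_2)\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
and
$$
H_t\;=\;\begin{pmatrix}\sin k_2 & T\\ T^* & -\sin k_2\end{pmatrix}
\;.
$$
Since $T(-k)=-T(k)^T$, this is a model of type (AII) with $N=4$ and $R=3$. Squaring shows that it is gapped if and only if
$$
\det(A)\;=\;4t_1^2-(1-x^2)\,q(x)
$$
has no zero for $x\in[-1,1]$. This closed curve starts and ends at $4t_1^2$. For $t_1<0$ it does not meet the real axis in between. For $t_1>0$ it crosses the real axis exactly once, at $x=\frac{1-t_1}{1+t_1}$, where its value is $-4t_1^2t_2$. Hence $H_t$ is gapped for $t_1t_2\neq 0$. The winding number $w$ of the curve is $\pm 1$ if $t_1,t_2>0$, and $0$ on the other three quadrants.

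\vspace{.1cm}

Let us check that $\nu(H_t)\equiv w$. For $0\leq k_2\leq\pi$, the range of $p$ consists of the vectors $(-W\xi,\xi)$, where
$$
W\;=\;T\,\big(\sin k_2+(\sin^2k_2+T^*T)^{\frac{1}{2}}\big)^{-1}
\;.
$$
Let $\psi$ be the normalized exterior product of the two vectors with $\xi=e_1$ and $\xi=e_2$. On the circles $k_2=0$ and $k_2=\pi$, the matrix $W$ is the unitary part of $T$. There $W(-k)=-W(k)^T$, which gives $\Theta\psi(k)=\overline{\det W(k)}\,\psi(-k)$.

\vspace{.1cm}

On $k_2=\pi$ one has $\det W=1$, and we set $f=1$. On $k_2=0$, let $f$ be a continuous square root of $\overline{\det W}=\overline{\det A}/|\det A|$, taken as a function of $x$. Being even in $k_1$, it has winding number $0$. So $f$ extends to a unimodular function on the half torus. Then $f\psi$ extends by $\Theta$ to a section $\omega$ as in the Appendix. Both $H_t$ and $\psi$ take the same values at $k_1=0$ and $k_1=\pi$. The product of the four signs is therefore $f(\pi,0)/f(0,0)=(-1)^w$, as claimed. For $N>4$, one adds a constant positive block.

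\vspace{.1cm}

Finally suppose that $g$ is as in (ii). Choose a model $H'$ of type (AII) with $g(H_{(1,1)}+H')\neq 0$. Then $g(H_t+\epsilon H')=\epsilon^rg_0(t)+O(\epsilon^{r+1})$ for some $r$ and some non-zero polynomial $g_0$. As $\nu$ is stable under small perturbations, $\sgn(g_0(t))=(-1)^{\nu(H_t)}$ whenever $t_1t_2\,g_0(t)\neq 0$. This contradicts the fact about quadrants.

\appendix

\section{Review of the Kane-Mele index and the local degree}

In case (AII), the rank $n$ of $p$ is even, and $\Theta$ induces an antilinear involution on the line bundle $\Lambda^n\Ran(p)$. At $\Gamma\in\{0,\pi\}^2$, consider the non-zero vectors $v_1\wedge\Theta v_1\wedge\ldots\wedge v_{n/2}\wedge\Theta v_{n/2}$ with $v_i\in\Ran(p(\Gamma))$. They are positive multiples of one unit vector $\omega_\Gamma$, because an invertible quaternionic matrix has positive complex determinant. There is a continuous unit section $\omega$ with $\Theta\omega(k)=\omega(-k)$. It satisfies $\omega(\Gamma)=\pm\omega_\Gamma$, and $(-1)^{\nu(H)}$ is the product of these four signs. This is the formula of Fu and Kane \cite{FK1}, written in terms of the determinant line as in \cite{DG}. Indeed, one can take for $\omega$ the exterior product of a global frame times a square root of the determinant of its sewing matrix.

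\vspace{.1cm}

The counting rule of Kane and Mele \cite{KM} then takes the following form. Let $\Psi$ be a continuous section with finitely many zeros, such that $\Theta\Psi(k)=\Psi(-k)$ and $\Psi(\Gamma)=\omega_\Gamma$. Select one zero from each pair $\pm k$. The sum of their indices is $\nu(H)$ modulo $2$. To verify this, write $\Psi=f\omega$, so that $f(-k)=\overline{f(k)}$. For generic small $\epsilon$, the loops $k_2=\epsilon\sin k_1$ and $k_2=\pi+\epsilon\sin k_1$ avoid the zeros, and the strip between them contains one zero from each pair. On each loop, the winding number of $f$ is even exactly if $f$ has the same sign at the two points $\Gamma$ on it.

\vspace{.2cm}

Next let $\Phi_1,\ldots,\Phi_m$ be real forms of degrees $q_i\geq 1$ in $m$ variables, with no common complex zero other than the origin. The graded algebra $\RM[x]/(\Phi_1,\ldots,\Phi_m)$ is then finite-dimensional. Its top component has degree $\sum_i(q_i-1)$, is one-dimensional, and is spanned by the Jacobian determinant $J$. Let $\varphi$ be any linear functional on this algebra with $\varphi(J)>0$. The theorem of \cite{EL,Khi} states that the form $(f,f')\mapsto\varphi(ff')$ has signature equal to the local degree of $\Phi$ at the origin.

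\vspace{.1cm}

If the top degree is $2\kappa$ and $\varphi$ vanishes in all other degrees, the components of degrees $j$ and $2\kappa-j$ pair hyperbolically for $j\neq\kappa$. So only degree $\kappa$ contributes. Pulling the form back to all polynomials of degree $\kappa$ merely adds a kernel. This is the version used in \eqref{eq-twoband}.

\end{document}
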